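\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Noise Induced Order in the Matsumoto--Tsuda Model:\\ the Zero Noise Limit and Optimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Lyapunov exponent $\lambda_\xi$ of the Matsumoto--Tsuda model of the Belousov--Zhabotinsky reaction as a function of the size $\xi$ of the noise. Galatolo, Monge and Nisoli proved that it changes sign, by certified computations at finitely many noise sizes. We prove without computer assistance that $\lambda_\xi>0$ for all sufficiently small $\xi$ and that $\lambda_\xi<0$ for all $\xi\ge1/2$. In the zero noise limit we obtain $\lambda_\xi=\lambda_0-\sqrt\xi\,\Phi(\log\xi)+o(\sqrt\xi)$, where $\lambda_0>0$ is the exponent of the deterministic map and $\Phi$ is a periodic function of positive mean. We also improve the known H\"older continuity of $\lambda_\xi$ by one derivative: it is $C^1$ on $(0,\infty)$, its derivative is locally log-Lipschitz on $(0,1]$, and this modulus is optimal.
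\end{abstract}

\section{Introduction}

Noise can make a chaotic system less chaotic. Matsumoto and Tsuda \cite{MT} observed this in simulations of a one dimensional model of the Belousov--Zhabotinsky reaction, whose Lyapunov exponent $\lambda_\xi$ becomes negative when the noise size $\xi$ grows. The phenomenon is known as Noise Induced Order. Its first proof is due to Galatolo, Monge and Nisoli \cite{GMN}. They certify by computer that $\lambda_\xi$ is positive at $\xi_1=8.73\cdot10^{-5}$ and negative at $\xi_2=8.60\cdot10^{-3}$, and they determine its sign at about fifty intermediate values. They also prove that $\lambda_\xi$ is H\"older continuous of every order less than $1$ on $[\xi_1,1/2]$.

Certified methods have since been extended to other maps, other kernels and higher dimension \cite{CSNG,GLMN,PBN}, always at positive noise size. Galatolo and Giulietti \cite{GG} prove linear response for systems with additive noise. When the width of a uniform kernel is varied, their derivative exists in a Wasserstein norm, which does not control the unbounded observable $\log|T'|$. Nisoli \cite{N} gives a criterion for Noise Induced Order, based on stochastic stability and on the convergence of $\lambda_\xi$ to $\int\log|T'|\,dx$ for large noise. He points out that the Matsumoto--Tsuda map falls outside his treatment of small noise, so that a computer aided step is still needed for it. We know of no earlier result on the exponent of this model for $\xi<\xi_1$.

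Stochastic stability is known for large classes of smooth interval maps \cite{KK,BV,S}. The map considered here is not smooth: it has a point of infinite derivative, near which the Schwarzian derivative is positive, and its second derivative jumps at the critical point. Even the absence of attracting cycles needs a proof. We obtain it from an explicit metric which is expanded by a return map. From this metric we build weighted Sobolev norms in which the transfer operators satisfy estimates that are uniform in the noise.

Several ingredients have a history. Our weight is a variant of the orbifold metric of a postcritically finite map, and uniform Lasota--Yorke inequalities are a classical route to stability \cite{KL}. The description of the invariant density by inverse square root spikes along the critical orbit is due to Ruelle \cite{R}. Baladi, Benedicks and Schnellmann \cite{BBS} showed that deterministic perturbations of a Misiurewicz--Thurston map can produce a response of square root size.

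\medskip\noindent\textbf{Overview of the results.} The deterministic part of the model is
\begin{equation}\label{map}
T(x)=\begin{cases}\big(a+(x-\frac18)^{1/3}\big)e^{-x}+b,&0\le x\le0.3,\\[2pt] c\,\big(10xe^{-10x/3}\big)^{19}+b,&0.3<x\le1.\end{cases}
\end{equation}
We use the exact parameters that are enclosed in intervals in \cite{GMN}. The values
\[
a=\tfrac{19}{42}\big(\tfrac75\big)^{1/3},\qquad c=\tfrac{20}{7\cdot3^{20}}\big(\tfrac75\big)^{1/3}e^{187/10}
\]
make $T$ of class $C^1$ at the critical point $0.3$. The value $b=0.0232885\ldots$ is the one for which the critical value reaches the fixed point $p$ in four steps. We put $\Lambda=T'(p)=-5.53\ldots$. The random system is $x_{n+1}=\pi(T(x_n)+\xi\omega_n)$, where the $\omega_n$ are independent and uniform on $[-\frac12,\frac12]$, and $\pi(x)=\min_{i\in\mathbb Z}|x-2i|$ is the reflection at the boundary.

\begin{theorem}\label{main}
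The map $T$ has a unique absolutely continuous invariant probability $f_0\,dx$. For every $\xi>0$ the random system has a unique stationary probability $f_\xi\,dx$. The exponents $\lambda_\xi=\int\log|T'|\,f_\xi\,dx$, $\xi\ge0$, have the following properties.
\begin{itemize}
\item[I1] We have $\lambda_0>0$. There are $\delta>0$ and a continuous function $\Phi$, of period $2\log|\Lambda|$ and of strictly positive mean, such that
\[
\lambda_\xi=\lambda_0-\sqrt\xi\;\Phi(\log\xi)+O(\xi^{1/2+\delta})\qquad(\xi\to0).
\]
In particular $\lambda_\xi>0$ for all sufficiently small $\xi$, and the rate $\sqrt\xi$ is optimal.
\item[I2] We have $\lambda_\xi<0$ for every $\xi\ge1/2$.
\item[I3] The function $\xi\mapsto\lambda_\xi$ is $C^1$ on $(0,\infty)$. On each compact subinterval of $(0,1]$ its derivative satisfies
\[
|\dot\lambda_{\xi'}-\dot\lambda_\xi|\le C\,|\xi'-\xi|\log\frac{2}{|\xi'-\xi|}.
\]
This is optimal: at $\xi_*=2(\frac18-T(0))=0.191\ldots$ there is $\kappa_*>0$ such that
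\[
\dot\lambda_\xi-\dot\lambda_{\xi_*}=\kappa_*(\xi-\xi_*)\log|\xi-\xi_*|+O(|\xi-\xi_*|).
\]
\end{itemize}
\end{theorem}

The mean of $\Phi$ is given in \eqref{mean}. Its sign shows that, on average in $\log\xi$, arbitrarily small noise already lowers the exponent. The numerical input of the proof is a few dozen values of elementary functions, which can be checked on a pocket calculator.

On $[\xi_1,1]$ the regularity in I3 holds for all parameters in the intervals of \cite{GMN} (Remark \ref{box}). Item I1 needs the exact value of $b$ (Remark \ref{exact}). The range of small noise in I1 is not explicit, and we do not prove that $\lambda_\xi$ vanishes only once. The enclosures of \cite{GMN} remain the source of information on where the transition occurs.

\medskip\noindent\textbf{Plan of the paper.} Section \ref{sys} describes the system and states the basic expansion property, whose proof is postponed to Section \ref{app}. In Section \ref{weight} we construct the weight and prove mixing for every noise size. Section \ref{stat} contains the uniform estimates on the stationary measure. Items I1, I2 and I3 are proved in Sections \ref{small}, \ref{large} and \ref{reg}.

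\section{The system and its transfer operators}\label{sys}

Write $s=1/8$, $z_0=0.3$, $z_j=T^j(z_0)$ and $\phi=\log|T'|$. The map $T$ is continuous, increasing on $[0,z_0]$ and decreasing on $[z_0,1]$. As a function of $b$, the difference $z_5-p$ is increasing on $[0.023288,0.023289]$ and changes sign there. Its zero is our $b$, and then
\begin{gather*}
z_1=0.8125\ldots,\quad z_2=0.0232\ldots,\quad z_3=0.0616\ldots,\\
6.6\cdot10^{-4}<s-z_4<6.8\cdot10^{-4},\qquad z_j=p=0.3929\ldots\quad(j\ge5).
\end{gather*}
Let $\cP=\{z_1,z_2,z_3,z_4,p\}$ and $d(x)=\mathrm{dist}(x,\cP)$.

Outside $\{s,z_0\}$ the map is smooth and $T'\ne0$. Near $s$ we have $|T'|\asymp|x-s|^{-2/3}$. At $z_0$ it is smooth from each side, with $T''(z_0^\pm)<0$. Consequently
\begin{equation}\label{local}
\Big|\frac{T''}{T'}\Big|\le\frac C{|x-s|}+\frac C{|x-z_0|},\qquad \phi+\tfrac23\log|x-s|-\log|x-z_0|\in BV .
\end{equation}
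In particular $\phi\in L^r$ for every $r<\infty$. Here and below $C$ denotes a positive constant and $\theta$ a constant in $(0,1)$. Both may change from line to line.

\begin{proposition}\label{exp}
If the orbit of $x\in[0,1]$ avoids $z_0$ and $s$, then $\sup_n|(T^n)'(x)|=\infty$.
\end{proposition}

\noindent\textbf{The transfer operators.} The transfer operator of $T$ is $Lf(y)=\sum_{T(x)=y}f(x)/|T'(x)|$. It satisfies
\begin{equation}\label{L1}
L1(y)\le C(z_1-y)^{-1/2}\quad(y<z_1),\qquad L1(y)=0\quad(y>z_1).
\end{equation}
To account for the reflection, we extend functions on $[0,1]$ to even functions of period $2$, and set
\[
N_\xi g(x)=\frac1\xi\int_{-\xi/2}^{\xi/2}g(x+t)\,dt .
\]
This operator is symmetric and contracts every $L^r[0,1]$. Moreover
\begin{equation}\label{smooth}
\|N_\xi g\|_\infty\le(1+2/\xi)\|g\|_1,\qquad\|(N_\xi g)'\|_r\le2\|g\|_r/\xi .
\end{equation}
The annealed transfer operator is $L_\xi=N_\xi L$, with dual $P_\xi g=(N_\xi g)\circ T$. Stationary measures have bounded densities, which are the fixed densities of $L_\xi$.

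\section{An expanding weight and mixing}\label{weight}

Fix $\gamma\in(\frac12,\frac34]$.

\begin{lemma}\label{W}
For every sufficiently small $\alpha\in(0,\gamma-\frac12)$ there is a continuous $v\ge1$ on $[0,1]$ such that $W=vd^\gamma$ satisfies
\begin{equation}\label{Wineq}
2^\alpha\,W\circ T\le\theta\,|T'|^{1+\alpha}\,W .
\end{equation}
\end{lemma}

\begin{proof}
For $0\le\alpha<\gamma-\frac12$ put $\Psi_\alpha=2^\alpha|T'|^{-1-\alpha}(d\circ T/d)^\gamma$. This function is $O(|x-z_0|^{2\gamma-1-\alpha})$ near $z_0$ and $O(|x-s|^{2/3})$ near $s$. At $z\in\cP$ it tends to $2^\alpha|T'(z)|^{\gamma-1-\alpha}$. Hence it extends continuously to $[0,1]$, and $\Psi_\alpha\to\Psi_0$ uniformly as $\alpha\to0$. Write $\Psi_\alpha^{(n)}=\prod_{j<n}\Psi_\alpha\circ T^j$.

For each $x$ there is $n$ with $\Psi_0^{(n)}(x)<1$. Indeed, if the orbit of $x$ meets $z_0$ or $s$, one factor vanishes. If it meets $\cP$, the factors are eventually equal to $|\Lambda|^{\gamma-1}<1$. Otherwise $\Psi_0^{(n)}(x)\le d(x)^{-\gamma}/|(T^n)'(x)|$, and Proposition \ref{exp} applies. By compactness $n$ can be taken bounded and the product bounded away from $1$. Concatenating orbit segments gives
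\begin{equation}\label{decay}
\Psi_0^{(n)}\le C\theta^n .
\end{equation}
So there are $N$ and $\theta<1$ with $\Psi_\alpha^{(N)}\le\theta^N$ for all small $\alpha$. The function $v=\sum_{n<N}\theta^{-n}\Psi_\alpha^{(n)}$ satisfies $\Psi_\alpha\cdot v\circ T\le\theta v$, which is \eqref{Wineq}.
\end{proof}

\begin{lemma}\label{onto}
The iterated preimages of $p$ are dense in $[0,1]$. If $U$ is a nondegenerate interval, then $T^nU\supset[z_2,z_1]$ for all large $n$.
\end{lemma}

\begin{proof}
If $T^n$ is monotone on $U$, then \eqref{decay} and a change of variable give $\int_Ud^{-\gamma}\le C\theta^n\int_0^1d^{-\gamma}$. This cannot hold for all $n$. Hence the preimages of $z_0$, and so those of $p$, are dense. Some image of $U$ therefore contains $p$, and a later one contains $[z_0,p]$. Finally $T^4[z_0,p]=[z_2,z_1]=T[z_2,z_1]$.
\end{proof}

\begin{lemma}\label{mix}
For each $\xi>0$ there is a unique stationary density $f_\xi$, and its support contains $[z_2,z_1]$. Uniformly for $\xi$ in a compact interval $[\xi^-,\xi^+]\subset(0,\infty)$,
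\begin{equation}\label{doeblin}
\|L_\xi^ng\|_1\le C\theta^n\|g\|_1\qquad\text{whenever }\textstyle\int g=0 .
\end{equation}
\end{lemma}

\begin{proof}
The transition density from $x$ is at least $1/\xi^+$ at the points of $[0,1]$ within $\xi^-/2$ of $T(x)$. The sets $T^{-n}(p)$ increase with $n$, so one of them is $\xi^-/4$-dense. By the uniform continuity of $T$, there is $\varepsilon>0$ such that an $\varepsilon$-pseudo-orbit starting within $\varepsilon$ of $T^{-n}(p)$ is, after $n$ steps, at a point whose image is within $\xi^-/4$ of $p$. Hence, from every starting point, the density after $n+2$ steps is bounded below by a positive constant on the $\xi^-/4$-neighborhood of $p$. This is Doeblin's condition, and it gives existence, uniqueness and \eqref{doeblin}. The support of $f_\xi$ contains an interval and is mapped into itself by $T$, so it contains $[z_2,z_1]$.
\end{proof}

\section{Uniform estimates on the stationary measure}\label{stat}

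Fix $\alpha$ and $W$ as in Lemma \ref{W}, and let $q=1/(1-\alpha)<4/3$. In this section and the next, $\xi$ is so small that no reflection occurs.

\subsection{The norms}

Choose a continuous $u>0$ on $[0,1]$ such that $2^\alpha u\circ T<|T'|^{1+\alpha}u$ on $\cP$. Since $|T'|>1.45$ on $\cP\setminus\{z_1\}$, it suffices to take $u=1$ there and $u(z_1)$ large. For small $\eta\ge0$ put
\[
W_\eta=W+\eta^\gamma u\asymp(d+\eta)^\gamma,\qquad|f|_\eta=\|W_\eta f'\|_q,\qquad\|f\|=|f|_0+\|f\|_1 .
\]
Let $\cB$ be the Banach space of functions $f$ which are locally absolutely continuous on $[0,1]\setminus\cP$, vanish at $0$ and $1$, and have $\|f\|<\infty$. When we use $|f|_\eta$ with $\eta>0$, we require in addition that $f$ be absolutely continuous on all of $[0,1]$.

For small $\varepsilon$, every $x$ is an endpoint of an interval of length $\varepsilon$ on which $d\ge d(x)/2$. Comparing $f(x)$ with the mean of $f$ on this interval and using H\"older's inequality, we get, uniformly in $\eta$,
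\begin{equation}\label{ehr}
\|W_\eta f\|_\infty\le C\varepsilon^\alpha|f|_\eta+C\varepsilon^{-1}\|f\|_1 .
\end{equation}
Thus the functions in the unit ball of $\cB$ are bounded by $Cd^{-\gamma}$, and they are uniformly $\alpha$-H\"older away from $\cP$. This ball is therefore bounded in $L^{5/4}$ and relatively compact in $L^1$. Treating the regions $d\le2\xi$ and $d>2\xi$ separately, we also get
\begin{equation}\label{approx}
\|N_\xi f-f\|_1\le C\xi^{1-\gamma}\|f\| .
\end{equation}

\subsection{A Lasota--Yorke inequality}

Let $\zeta:\mathbb R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\zeta_\eta(y)=\zeta((y-z_1)/\eta)$. We remove the spike created by the critical point by setting
\[
G_\eta f=(1-\zeta_\eta)Lf\quad(\eta>0),\qquad G_0=L .
\]

\begin{lemma}\label{LY}
There are $\eta_0,K>0$ such that
\begin{align*}
|G_\eta f|_\eta&\le\theta|f|_\eta+C\|f\|_1&&(0\le\eta\le\eta_0),\\
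|N_\xi G_\eta f|_\eta&\le\theta|f|_\eta+C\|f\|_1&&(K\xi\le\eta\le\eta_0),
\end{align*}
with $\theta<1$ and $C$ independent of $\xi$ and $\eta$.
\end{lemma}

\begin{proof}
The function $Lf$ is locally absolutely continuous outside $\cP$, because $1/T'$ is absolutely continuous near $s$ and $f(0)=f(1)=0$. If $f$ is absolutely continuous, the only exceptional point is $z_1$. Since $T$ has two branches,
\[
(Lf)'=L\Big(\frac{f'-fT''/T'}{T'}\Big),\qquad\|Lg\|_q\le2^\alpha\big\||T'|^{-\alpha}g\big\|_q .
\]
Let $\Psi$ be equal to $2^\alpha W_\eta\circ T/(|T'|^{1+\alpha}W_\eta)$ on $\{T\le z_1-\eta\}$, and to $0$ elsewhere. Then
\[
\|W_\eta(1-\zeta_\eta)(Lf)'\|_q\le\|\Psi\|_\infty|f|_\eta+\|\Psi\,T''/T'\|_q\,\|W_\eta f\|_\infty .
\]

We claim that $\Psi\le\theta<1$ for small $\eta$. In a fixed neighborhood of $\cP$, both $W$ and $u$ satisfy an inequality of the form \eqref{Wineq}, hence so does $W_\eta$. Outside this neighborhood $W\ge1/C$, and $|T'|\ge\sqrt\eta/C$ where $T\le z_1-\eta$. So there the term $\eta^\gamma u\circ T$ contributes only $O(\eta^{\gamma-(1+\alpha)/2})=o(1)$ to $\Psi$. This proves the claim.

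Next, $\Psi\le C|x-z_0|^{2\gamma-1-\alpha}$ and $\Psi\le C|x-s|^{2/3}$, uniformly in $\eta$. By \eqref{local} and $\alpha<\gamma-\frac12$, the norm $\|\Psi T''/T'\|_q$ is bounded. For $\eta>0$, the derivative of the cutoff gives the additional term
\[
\|W_\eta\zeta_\eta'Lf\|_q\le C\eta^{\gamma-1/2-\alpha}\|W_\eta f\|_\infty,
\]
by \eqref{L1}. The first inequality now follows from \eqref{ehr} with $\varepsilon$ small.

For $|t|\le\xi\le\eta/K$, the ratio $W_\eta(x+t)/W_\eta(x)$ is at most $1+CK^{-\gamma}+o(1)$ as $\eta_0\to0$. Since $N_\xi$ is an average of translations, it increases $|\cdot|_\eta$ by at most this factor. Taking $K$ large and $\eta_0$ small gives the second inequality.
\end{proof}

\subsection{The deterministic system}

\begin{proposition}\label{gap}
The map $T$ has a unique invariant density $f_0$. It belongs to $\cB$, and
\begin{equation}\label{gapeq}
\Big\|L^ng-f_0\int g\Big\|\le C\theta^n\|g\|\qquad(g\in\cB).
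\end{equation}
Moreover $f_0(z_0)>0$ and $0<\lambda_0\le\log2$.
\end{proposition}

\begin{proof}
By Lemma \ref{LY}, $\|Lg\|\le\theta\|g\|+C\|g\|_1$. Also $L$ contracts $L^1$, and $\cB$ embeds compactly in $L^1$. Under these conditions the theorem of Ionescu-Tulcea, Marinescu and Hennion \cite{H} gives an invariant splitting $\cB=\cB_1\oplus\cB_2$. The space $\cB_1$ is spanned by finitely many eigenvectors with eigenvalues of modulus $1$, and $L$ has spectral radius less than $1$ on $\cB_2$.

Suppose that $g\in\cB_1$ is real and nonzero, with $\int g=0$. Each of $g^+$ and $g^-$ is positive on an interval. By Lemma \ref{onto}, $L^ng^+$ and $L^ng^-$ are both positive almost everywhere on $[z_2,z_1]$ for large $n$, so $\|L^ng\|_1<\|g\|_1$. This is impossible, because $\|L^ng\|_1$ is nonincreasing and $L^{n_i}g\to g$ along a subsequence. Since $L$ preserves integrals and positivity, $\cB_1$ is therefore spanned by one invariant density $f_0$, and \eqref{gapeq} holds. Uniqueness in $L^1$ follows from the density of $\cB$.

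The function $f_0$ is continuous outside $\cP$, and $f_0(Tx)\ge f_0(x)/|T'(x)|$ if $T(x)\notin\cP$ and $x\ne s$. By Lemma \ref{onto} it is thus positive on $[z_2,z_1]$, except possibly at finitely many points. There are infinitely many iterated preimages of $z_0$ under the right branch, so $f_0(z_0)>0$.

Integrating the logarithm of \eqref{Wineq} against $f_0\in L^{5/4}$ gives $\lambda_0>0$. Finally, by invariance and Jensen's inequality,
\[
\lambda_0=\int\log\frac{|T'|\,f_0\circ T}{f_0}\,f_0\le\log\int|T'|\,f_0\circ T\le\log2 .\qedhere
\]
\end{proof}

\subsection{Stochastic stability}

\begin{proposition}\label{stab}
For small $\xi$ we have $\|f_\xi\|\le C$ and $\|f_\xi-f_0\|_1\le C\xi^{1-\gamma}\log(1/\xi)$. Moreover, there is $\delta_0>0$ such that
\begin{equation}\label{point}
|f_\xi(x)-f_0(z_0)|\le C\xi^{\delta_0}\qquad\text{for }|x-z_0|\le\xi^{1/4}.
\end{equation}
\end{proposition}

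\begin{proof}
By \eqref{L1} and \eqref{smooth}, $f_\xi'\in L^q$. Write $f_\xi=N_\xi G_\eta f_\xi+N_\xi S$, where $S=\zeta_\eta Lf_\xi$. The same two estimates give
\begin{equation}\label{spike}
\|(N_\xi S)'\|_q\le C\xi^{-1}\eta^{1/2-\alpha}\|W_\eta f_\xi\|_\infty .
\end{equation}
Take $\eta=K\xi$. On the support of $N_\xi S$ we have $W_\eta\le C\xi^\gamma$. So Lemma \ref{LY} and \eqref{ehr} yield
\[
|f_\xi|_\eta\le\big(\theta+C\xi^{\gamma-1/2-\alpha}\big)|f_\xi|_\eta+C .
\]
Hence $|f_\xi|_0\le|f_\xi|_\eta\le C$ for small $\xi$.

Put $g=f_\xi-Lf_\xi=(N_\xi-1)Lf_\xi$. Then $f_\xi-f_0=\sum_{n\ge0}L^ng$. By \eqref{approx} and \eqref{gapeq}, $\|L^ng\|_1\le C\min(\xi^{1-\gamma},\theta^n)$, and summing gives the $L^1$ bound. Applying \eqref{ehr} to $f_\xi-f_0$, with $\eta=0$ and $\varepsilon=\xi^{1/10}$, gives $\|W(f_\xi-f_0)\|_\infty\le C\xi^{\alpha/10}$. Since $f_0$ is H\"older near $z_0$, \eqref{point} follows.
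\end{proof}

The statement \eqref{point} does not involve $\gamma$. We fix $\delta_0$ now, and will choose a new $\gamma$ in terms of it.

\section{Estimating the Lyapunov exponent for small noise}\label{small}

\subsection{An informal description}

To leading order, the noise acts only on the spike of the density at $z_1$. The part of the spike within distance $\xi$ of $z_1$ has mass of order $\sqrt\xi$. It is carried to $p$, where the dynamics is almost linear, and the successive kicks add up to a single kick $\xi Z$ given at $z_1$. Here
\[
Z=\sum_{j\ge0}\frac{\omega_j}{D_j},\qquad D_j=(T^j)'(z_1).
\]
The self-similarity of the dynamics at $p$ makes the effect periodic in $\log\xi$. On logarithmic average the kick moves the spike away from $p$. Orbits then spend less time near $p$, where $\phi>\lambda_0$, and the exponent decreases.

The amplitude of the spike is
\[
\beta=f_0(z_0)\Big(|2T''(z_0^-)|^{-1/2}+|2T''(z_0^+)|^{-1/2}\Big)>0 .
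\]
We will prove that the mean of $\Phi$ is
\begin{equation}\label{mean}
\pi\beta\Big(1-\frac{\lambda_0}{\log|\Lambda|}\Big)\,\E\sqrt{|Z|},
\end{equation}
where now $\pi=3.14\ldots$. This number is positive, because $\lambda_0\le\log2<\log|\Lambda|$.

\subsection{Two tools}

For $g\in\cB$ define $\ell(g)=\sum_{n\ge0}\int(\phi-\lambda_0)L^ng$. Then
\begin{equation}\label{cob}
\ell(g)-\ell(Lg)=\int(\phi-\lambda_0)g .
\end{equation}
For every $\tau\in(0,1)$ we have
\begin{equation}\label{interp}
|\ell(g)|\le C_\tau\|g\|_1^{1-\tau}\|g\|^\tau .
\end{equation}
Indeed, the $n$-th term equals $\int\phi\,g_n$ with $g_n=L^ng-f_0\int g$. We have $\|g_n\|_1\le2\|g\|_1$ and $\|g_n\|_{5/4}\le C\theta^n\|g\|$. It remains to interpolate, using that $\phi\in L^r$ for all finite $r$.

For $z\in\cP$ let $A_z$ be the transfer operator of the tangent map $\hat T(x)=T(z)+T'(z)(x-z)$. Suppose that $g$ is supported in a small fixed neighborhood of $z$ and is locally absolutely continuous outside $z$. Then
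\begin{equation}\label{lin}
\|Lg-A_zg\|_1\le C\int\big(|x-z|\,|g|+|x-z|^2|g'|\big)\,dx .
\end{equation}
To see this, put $e=T-\hat T$ and $T_t=\hat T+te$. For a smooth test function $\varphi$, an integration by parts gives
\[
\int\varphi\,(Lg-A_zg)=\int_0^1\!\!\int\varphi'(T_t)\,e\,g\,dx\,dt=-\int_0^1\!\!\int\varphi(T_t)\Big(\frac{eg}{T_t'}\Big)'dx\,dt .
\]
Now use $|e|\le C|x-z|^2$ and $|e'|\le C|x-z|$.

\subsection{Scaling at the fixed point}

Call $g\in C^1(\mathbb R\setminus\{0\})$ a \emph{profile} if $|g(t)|+|tg'(t)|\le C\min(|t|^{-1/2},|t|^{-3/2})$. Fix a smooth cutoff $\chi$ with small support, equal to $1$ near $p$. For $0<|h|\le1$ put
\[
g_h(x)=\chi(x)\,|h|^{-1}g\big((x-p)/h\big).
\]
Since $\alpha<\gamma-\frac12$, we have $g_h\in\cB$ and $\|g_h\|\le C|h|^{-1/2}$.

\begin{lemma}\label{scale}
For every profile $g$, as $h\to0$,
\[
\ell(g_h)-\ell(g_{\Lambda h})=(\log|\Lambda|-\lambda_0)\int_{\mathbb R}g+O(|h|^{1/3}).
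\]
\end{lemma}

\begin{proof}
We have $|g_h|+|x-p||g_h'|\le C|h|^{1/2}|x-p|^{-3/2}$. Hence \eqref{lin} gives $\|Lg_h-A_pg_h\|_1\le C|h|^{1/2}$. The functions $A_pg_h$ and $g_{\Lambda h}$ differ only by their cutoffs, so also $\|Lg_h-g_{\Lambda h}\|_1\le C|h|^{1/2}$. By \eqref{interp}, $\ell(Lg_h-g_{\Lambda h})=O(|h|^{1/3})$. Since $\phi$ is Lipschitz near $p$,
\[
\int(\phi-\lambda_0)g_h=(\log|\Lambda|-\lambda_0)\int g+O(|h|^{1/2}).
\]
The lemma follows from \eqref{cob}.
\end{proof}

The variable $Z$ is bounded and symmetric. Its density $\rho$ is $C^\infty$, being an infinite convolution of uniform densities. Put $\sigma(t)=t^{-1/2}1_{t>0}$ and
\[
k=\rho*\sigma-\sigma .
\]
Then $k$ is a profile and $\int k=0$.

\begin{lemma}\label{H}
There is a continuous function $H$ on $\mathbb R\setminus\{0\}$ with $H(\Lambda h)=H(h)$ and $\ell(k_h)=H(h)+O(|h|^{1/3})$. It satisfies
\[
\int_1^{|\Lambda|}\big(H(h)+H(-h)\big)\frac{dh}h=-2\pi(\log|\Lambda|-\lambda_0)\,\E\sqrt{|Z|}.
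\]
\end{lemma}

\begin{proof}
The map $h\mapsto k_h$ is continuous in $L^1$ and locally bounded in $\cB$. By \eqref{interp}, $\ell(k_h)$ is continuous in $h$, and $\ell$ commutes with integration in $h$. By Lemma \ref{scale}, the limit $H(h)=\lim_j\ell(k_{h\Lambda^{-j}})$ exists locally uniformly and has the properties in the first sentence.

Put $m(t)=|t|^{-1}\int_{-|t|}^{|t|}k$. Since $\int k=0$, this is an even profile. For $h>0$ we have $-h\,\partial_hm_h=k_h+k_{-h}$. Therefore
\[
\int_\varepsilon^{|\Lambda|\varepsilon}\big(\ell(k_h)+\ell(k_{-h})\big)\frac{dh}h=\ell(m_\varepsilon)-\ell(m_{\Lambda\varepsilon}).
\]
As $\varepsilon\to0$, the left side tends to the integral in the statement. The right side tends to $(\log|\Lambda|-\lambda_0)\int m$, by Lemma \ref{scale}. Integrating by parts,
\[
\int m=-2\int k(t)\log|t|\,dt=-2\,\E\int_0^\infty t^{-1/2}\log|1+Z/t|\,dt .
\]
Recall that $\int_0^\infty\log(1+t^{-2})\,dt=\pi$ and $\int_0^\infty\log|1-t^{-2}|\,dt=0$. So the inner integral is $2\pi\sqrt Z$ if $Z>0$, and $0$ if $Z<0$. By symmetry, $\int m=-2\pi\,\E\sqrt{|Z|}$.
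\end{proof}

\subsection{Proof of Item I1}

Choose
\[
\epsilon=\min(\delta_0/2,\,1/16),\qquad\gamma=(1+\epsilon)/2,\qquad\eta=\xi^{1-2\epsilon}.
\]
Let $n$ be the first integer with $|D_n|\ge\xi^{-1/2}$. As $D_j=D_4\Lambda^{j-4}$ for $j\ge4$, we have $\sum_{j\le n}|D_j|\le C\xi^{-1/2}$. Call a quantity \emph{negligible} if it is $O(\xi^{1/2+\delta})$ for some $\delta>0$. By \eqref{interp}, $\ell(g)$ is negligible if $\|g\|_1$ is negligible and $\|g\|\le\xi^{-C}$.

\medskip\emph{Step 1: the orbit of the spike.} Put $S=\zeta_\eta Lf_\xi$ and $E_j=L_\xi^jN_\xi S$. By Proposition \ref{stab}, $f_\xi$ is uniformly bounded near $z_0$. So $\|S\|_1\le C\sqrt\eta$ and $\|S\|\le C/\eta$, and as in \eqref{spike} we have $\|E_0'\|_q\le C\xi^{-1}\eta^{1/2-\alpha}$.

For $j\le n$, the functions $E_j$ and $L^jS$ are supported within distance $r_j=C|D_j|\eta$ of $z_{j+1}$. This follows by induction: one step changes a radius $r$ into at most $|T'(z_{j+1})|\,r(1+Cr)+\xi$, while $\sum_{j\le n}|D_j|\eta\to0$ and $\sum_j1/|D_j|<\infty$.

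Only one branch of $T$ acts on $E_j$, and $\|E_j\|_q\le2r_j\|E_j'\|_q$. Hence
\[
\|E_{j+1}'\|_q\le|T'(z_{j+1})|^{-1-\alpha}(1+Cr_j)\,\|E_j'\|_q .
\]
Multiplying these inequalities, and using $\gamma\le\frac34$ and $\gamma-\alpha>\frac12$, we get
\begin{equation}\label{En}
|E_n|_\eta\le Cr_n^\gamma\,|D_n|^{-1-\alpha}\,\xi^{-1}\eta^{1/2-\alpha}\le C|D_n|^{-1/4}\,\eta/\xi\le C .
\end{equation}

\emph{Step 2: the rest of the density.} Put $R=f_\xi-\sum_{j<n}E_j$. Then $\|R\|_1\le1+Cn\sqrt\eta\le2$. For $j<n$ the function $LE_j$ vanishes near $z_1$. Since $f_\xi=N_\xi G_\eta f_\xi+E_0$, it follows that
\begin{equation}\label{Req}
R=N_\xi G_\eta R+E_n,\qquad LR=G_\eta R+S .
\end{equation}
By Lemma \ref{LY} and \eqref{En}, the seminorms $|R|_\eta$, $|G_\eta R|_\eta$ and $|N_\xi G_\eta R|_\eta$ are bounded. Moreover $W_\eta\ge\eta^\gamma/C$, so
\[
\|(N_\xi-1)G_\eta R\|_1\le\xi\,\|(G_\eta R)'\|_1\le C\xi\eta^{-\gamma}\le C\xi^{(1+\epsilon)/2}.
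\]
Thus $\ell((N_\xi-1)G_\eta R)$ is negligible.

By \eqref{Req}, $R-LR=(N_\xi-1)G_\eta R+E_n-S$. Apply \eqref{cob} to $R$ and to $S,LS,\dots,L^{n-1}S$. Since $E_j$ and $L^jS$ have the same integral, we obtain
\[
\lambda_\xi-\lambda_0=\ell\big((N_\xi-1)G_\eta R\big)+\ell(E_n-L^nS)+\sum_{j<n}\int\phi\,(E_j-L^jS).
\]
The function $\phi$ is Lipschitz near $\cP$, so the last sum is at most $C\sum_{j<n}r_j\sqrt\eta\le C\xi^{1-3\epsilon}$. Hence $\lambda_\xi-\lambda_0=\ell(E_n-L^nS)$ up to a negligible error.

\medskip\emph{Step 3: linearization.} Let $S_0(y)=\beta\,\zeta_\eta(y)\,\sigma(z_1-y)$. By \eqref{point} and Taylor's formula on each side of $z_0$,
\[
\|S-S_0\|_1\le C\sqrt\eta\,(\xi^{\delta_0}+\sqrt\eta),
\]
which is negligible. Define
\[
\hat E_0=N_\xi S_0,\quad\hat E_{j+1}=N_\xi A_{z_{j+1}}\hat E_j,\qquad\hat S_0=S_0,\quad\hat S_{j+1}=A_{z_{j+1}}\hat S_j .
\]
These functions obey the support bounds of Step 1 and have integral $O(\sqrt\eta)$. Also $\|\hat E_j'\|_1\le C\sqrt\eta/(\xi|D_j|)$. By \eqref{lin},
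\[
\|(L-A_{z_{j+1}})\hat E_j\|_1\le C|D_j|\,\eta^{5/2}/\xi,\qquad\|(L-A_{z_{j+1}})\hat S_j\|_1\le C|D_j|\,\eta^{3/2}.
\]
Summing over $j<n$ gives $O(\xi^{1-5\epsilon})$. Since $L$ and $N_\xi$ contract $L^1$, both $\|E_n-\hat E_n\|_1$ and $\|L^nS-\hat S_n\|_1$ are negligible.

\medskip\emph{Step 4: the linear model.} Let $h=-D_n\xi$, so that $|h|\asymp\sqrt\xi$. Let $\rho_n$ be the density of $Z_n=\sum_{j\le n}\omega_j/D_j$, and let $\tilde\sigma(t)=\zeta(t\xi/\eta)\sigma(t)$. The function $\hat E_n$ is the image of $S_0$ under $y\mapsto p+D_n(y-z_1+\xi Z_n)$, averaged over the noise. The function $\hat S_n$ is its image with $Z_n$ replaced by $0$. Therefore
\[
(\hat E_n-\hat S_n)(x)=\beta\sqrt\xi\;|h|^{-1}\,(\rho_n*\tilde\sigma-\tilde\sigma)\big((x-p)/h\big).
\]
We have $\|\tilde\sigma\|_1\le C\xi^{-\epsilon}$ and $\Var(\sigma-\tilde\sigma)\le C\xi^\epsilon$. Also $\|\rho_n-\rho\|_1\le\Var(\rho_n)\,\E|Z-Z_n|\le C\sqrt\xi$. Hence
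\[
\|\rho_n*\tilde\sigma-\tilde\sigma-k\|_1\le\|\rho_n-\rho\|_1\|\tilde\sigma\|_1+\E|Z|\,\Var(\sigma-\tilde\sigma)\le C\xi^\epsilon .
\]
The cutoff $\chi$ in the definition of $k_h$ removes a part of $L^1$ norm $O(|h|^{1/2})$. So $E_n-L^nS-\beta\sqrt\xi\,k_h$ has negligible $L^1$ norm, and its norm in $\cB$ is at most $\xi^{-C}$. By Step 2 and Lemma \ref{H}, up to a negligible error,
\[
\lambda_\xi-\lambda_0=\beta\sqrt\xi\,H(-D_n\xi)=\beta\sqrt\xi\,H(-D_4\xi).
\]
This is I1 with $\Phi(t)=-\beta H(-D_4e^t)$. The period $2\log|\Lambda|$ and the mean \eqref{mean} follow from Lemma \ref{H}, recalling that $\Lambda<0$. \qed

\begin{remark}\label{exact}
The iterated preimages of $z_0$ under the right branch converge to $p$, and $z_5-p$ changes sign with $b$. So there are parameters arbitrarily close to $b$ for which $z_0$ is periodic. For those parameters and small noise, a neighborhood of the cycle carries a stationary measure with negative exponent. Thus I1 cannot hold on an interval of values of $b$.
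\end{remark}

\section{Estimating the Lyapunov exponent for large noise}\label{large}

On $(z_0,1]$ the function $\phi$ equals $18\log x+\log(x-z_0)-190x/3$ plus a constant, so it is concave. We have $\phi(0.7)=-5.88\ldots$ and $\phi'(0.7)=-35.11\ldots$. The tangent line at $0.7$ gives $\phi(x)\le-35(x-0.535)$ on $(z_0,1]$. Together with $\log t\le t/e$, this shows that
\[
\phi\le\Theta-\Delta,\qquad\Theta=|T'|/e,\qquad\Delta(x)=35\max(x-0.535,\,0).
\]
The integral of $\Theta$ over each of $[0,z_0]$ and $[z_0,1]$ is less than $0.291$. Also $\int_0^1\Delta>3.78$. We extend all functions evenly and periodically as before.

\begin{proof}[Proof of Item I2]
Let $\nu=Lf_\xi\,dx$, which is supported in $[0,z_1]$. Then $\lambda_\xi=\int N_\xi\phi\,d\nu$. For $y\in[0,z_1]$ write $U=[l,r]=[y-\xi/2,\,y+\xi/2]$. If $\xi\le2$, then $\int_U\Theta<1.164$, and $\int_U\Delta$ is nondecreasing in $y$.

If $1.44\le\xi\le2$, then $\int_U\Delta\ge35\cdot0.185^2>1.19$. If $\xi>2$, each full period in $U$ contributes less than $-6$ to $\int_U\phi$, and the rest contributes less than $1.164$. In both cases $N_\xi\phi<0$, so $\lambda_\xi<0$.

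Now let $0.5\le\xi\le1.44$. Put $X=[0.15,0.34]$ and $Y=[0.699,z_1]$. Since $T(0.15)=0.710\ldots$ and $T(0.34)=0.69908\ldots$, we have $T(X)\subset Y$, and so $\nu(Y)\ge\int_Xf_\xi$. It suffices to prove that
\begin{equation}\label{drift}
N_\xi(\phi-4.6\cdot1_X)+4.6\cdot1_Y<0\quad\text{on }[0,z_1],
\end{equation}
because integrating against $\nu$ then gives $\lambda_\xi<4.6\,(\int_Xf_\xi-\nu(Y))\le0$.

Suppose $y<0.699$, so that $l<0.45$. We must show that $\int_U\Theta<\int_U(4.6\cdot1_X+\Delta)$. If $r\ge1$, the right side exceeds $3.78$ and we are done. If $r<1$, we use $r\ge|l|$ and $r-l\ge\frac12$ to get the following bounds.
\[
\begin{array}{c|c|c|c}
&\int_U\Theta<&\int_U1_X\ge&\int_U\Delta\ge\\\hline
l\le-0.3&1.164&0.3&0\\
-0.3<l\le0.15&0.873&0.19&0\\
0.15<l\le0.22&0.582&0.12&0.23\\
0.22<l&0.582&0&0.59
\end{array}
\]
In the second row, either $U\supset X$, or $r<0.34$ and then $\int_U1_X=\xi-0.3$. Each row gives the required inequality.

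Suppose $y\in Y$. Then $U\subset[-0.021,1.533]$, so
\[
\int_U\Theta<0.582+\frac{T(0.021)-T(0)+T(0.467)-b}e<0.65 .
\]
Moreover $\int_U\Delta-4.6\xi\ge B(\xi):=\int_{0.699-\xi/2}^{0.699+\xi/2}\Delta-4.6\xi$. The function $B$ is increasing on $[0.5,0.602]$ and concave on $[0.602,1.44]$, with $B(0.5)>0.69$ and $B(1.44)>0.9$. Hence $\int_U\phi<-4.6\xi$, which completes the proof of \eqref{drift}.
\end{proof}

\section{Optimal regularity of the Lyapunov exponent}\label{reg}

In this section $\xi$ and $\xi'$ range over a compact subinterval of $(0,\infty)$, and $t=|\xi'-\xi|$. Put $M_\xi g(x)=\frac12\big(g(x+\frac\xi2)+g(x-\frac\xi2)\big)$. This operator is symmetric and contracts every $L^r$. We have
\begin{equation}\label{dN}
N_{\xi'}-N_\xi=\int_\xi^{\xi'}(M_\tau-N_\tau)\frac{d\tau}\tau,\qquad\|N_{\xi'}-N_\xi\|_{L^r\to L^r}\le Ct .
\end{equation}
By \eqref{L1}, $L1\in L^{3/2}$. Hence
\begin{equation}\label{comp}
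\|Lg\|_{3/2}\le C\|g\|_\infty,\qquad\|g\circ T\|_3\le C\|g\|_9 .
\end{equation}

\subsection{A formula for the derivative}

By \eqref{smooth} and the dual form of \eqref{doeblin}, the series $u_\xi=\sum_{n\ge1}(P_\xi^n\phi-\lambda_\xi)$ converges in $L^\infty$, with uniformly bounded sum. The function $\psi_\xi=\phi+u_\xi$ satisfies
\begin{equation}\label{poisson}
\psi_\xi-P_\xi\psi_\xi=\phi-\lambda_\xi,\qquad u_\xi=(N_\xi\psi_\xi)\circ T-\lambda_\xi .
\end{equation}

\begin{lemma}\label{der}
The function $\lambda_\xi$ is $C^1$ on $(0,\infty)$, with $\xi\dot\lambda_\xi=\int(M_\xi-N_\xi)\psi_\xi\cdot Lf_\xi$. Moreover,
\begin{equation}\label{diff}
\xi'\dot\lambda_{\xi'}-\xi\dot\lambda_\xi=\int(M_{\xi'}-M_\xi)\psi_\xi\cdot Lf_\xi+O(t).
\end{equation}
\end{lemma}

\begin{proof}
We have $f_{\xi'}-f_\xi=\sum_{n\ge0}L_\xi^n(N_{\xi'}-N_\xi)Lf_{\xi'}$. The first term is $O(t)$ in $L^{3/2}$, by \eqref{dN} and \eqref{comp}. The others are $O(\theta^nt)$ in $L^\infty$, by \eqref{doeblin} and \eqref{smooth}. So $\|f_{\xi'}-f_\xi\|_{3/2}\le Ct$, and $|\lambda_{\xi'}-\lambda_\xi|\le Ct$.

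Similarly, the bounded function $\psi_{\xi'}-\psi_\xi$ satisfies
\[
(1-P_\xi)(\psi_{\xi'}-\psi_\xi)=(P_{\xi'}-P_\xi)\psi_{\xi'}-(\lambda_{\xi'}-\lambda_\xi).
\]
The right side has zero mean with respect to $f_\xi$, and it is $O(t)$ in $L^3$ by \eqref{dN} and \eqref{comp}. Summing its images under the powers of $P_\xi$, we see that $\psi_{\xi'}-\psi_\xi$ is a constant plus a function of $L^3$ norm $O(t)$.

Define $\mathcal I(\tau,\xi,\xi')=\int(M_\tau-N_\tau)\psi_\xi\cdot Lf_{\xi'}$. Since $M_\tau-N_\tau$ kills constants and $Lf_{\xi'}\in L^{3/2}$, this function is Lipschitz in $\xi$. It is Lipschitz in $\xi'$ because $((M_\tau-N_\tau)\psi_\xi)\circ T$ is bounded in $L^3$. It is continuous in $\tau$ because translations are continuous in $L^3$. By \eqref{poisson} and stationarity,
\[
\lambda_{\xi'}-\lambda_\xi=\int(\psi_\xi-P_\xi\psi_\xi)f_{\xi'}=\int(P_{\xi'}-P_\xi)\psi_\xi\cdot f_{\xi'}=\int_\xi^{\xi'}\mathcal I(\tau,\xi,\xi')\frac{d\tau}\tau .
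\]
Thus $\lambda$ is $C^1$ and $\xi\dot\lambda_\xi=\mathcal I(\xi,\xi,\xi)$. The two Lipschitz bounds and \eqref{dN} give \eqref{diff}.
\end{proof}

\subsection{Proof of Item I3}

Let $\xi,\xi'\le1$. Write $Lf_\xi=g_1+g_2$, where $g_1$ is the restriction to $[0.81,z_1]$. The function $g_2$ is bounded.

If $y\in[0.81,z_1]$ and $|\tau|\le\frac12$, then $y+\tau$ is reflected into $[0.31,1]$. On this interval $\phi$ and $T$ are smooth. So $\psi_\xi'$ is bounded in $L^3[0.31,1]$, by \eqref{poisson}, \eqref{smooth} and \eqref{comp}. Since $g_1\in L^{3/2}$, it contributes $O(t)$ to \eqref{diff}.

Next, $N_\xi\psi_\xi$ has uniformly bounded variation and $T$ is piecewise monotone. Hence $u_\xi$ has uniformly bounded variation, and $\int(M_{\xi'}-M_\xi)u_\xi\cdot g_2=O(t)$. What remains is
\begin{equation}\label{last}
\xi'\dot\lambda_{\xi'}-\xi\dot\lambda_\xi=\int(M_{\xi'}-M_\xi)\phi\cdot g_2+O(t).
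\end{equation}
By \eqref{local}, $\|(M_{\xi'}-M_\xi)\phi\|_1\le Ct\log(2/t)$. This proves the upper bound in I3.

For the optimality take $\xi=\xi_*$ in \eqref{last}, and move the operators $M$ onto $g_2$. By \eqref{local}, the right side is, up to $O(t)$, the increment between $\xi_*$ and $\xi'$ of
\[
\xi\mapsto\sum_\pm\Big(-\tfrac13J_s(\pm\xi/2)+\tfrac12J_{z_0}(\pm\xi/2)\Big),\qquad J_z(\tau)=\int_0^1\log|x-z|\;g_2(x+\tau)\,dx .
\]
If the bounded function $g_2$ is H\"older near $z+\tau_0$, then $J_z(\tau)-J_z(\tau_0)=O(|\tau-\tau_0|)$. To see this, localize near $z$, subtract the constant $g_2(z+\tau_0)$, and use
\[
\int_{-1}^1\big|\log|1-\tau/x|\big|\,|x|^\vartheta\,dx=O(|\tau|)\qquad(\vartheta>0).
\]
If instead $g_2$ is H\"older on each side of $z+\tau_0$ and has a jump $j$ there, subtracting a step function gives
\[
J_z(\tau)-J_z(\tau_0)=j\,(\tau-\tau_0)\log|\tau-\tau_0|+O(|\tau-\tau_0|).
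\]

The density $f_{\xi_*}$ is H\"older, because its derivative is in $L^{3/2}$. So $g_2$ is H\"older on $[0,0.81)$, apart from jumps at $T(1)=0.0232\ldots$ and $T(0)=0.0293\ldots$. The points $s+\xi_*/2=0.22\ldots$, $z_0-\xi_*/2=0.20\ldots$ and $z_0+\xi_*/2=0.39\ldots$ are different from these. The fourth point is $s-\xi_*/2=T(0)$, where the jump is $j=f_{\xi_*}(0)/T'(0)$. This jump is positive: $f_{\xi_*}(0)=\frac2{\xi_*}\int_0^{\xi_*/2}Lf_{\xi_*}>0$, by Lemma \ref{mix} and $\xi_*/2>z_2$. We obtain the expansion in I3, with $\kappa_*=j/(6\xi_*)$. \qed

\begin{remark}\label{box}
Lemma \ref{der} and the upper bound in I3 do not use the exact parameters. Besides \eqref{doeblin}, they use only the following facts:
\begin{itemize}
\item $T$ is piecewise monotone, and smooth with $T'\ne0$ on $[0.31,1]$;
\item $L1\in L^{3/2}$, and $L1$ is bounded on $[0,0.81]$ and vanishes on $[0.82,1]$;
\item $\phi$ is a $BV$ function plus finitely many logarithmic singularities, possibly one sided.
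\end{itemize}
These hold for all $a,b,c$ in the intervals of \cite{GMN}, and for those parameters \eqref{doeblin} on $[\xi_1,1]$ is certified in \cite[Sections 6--8]{GMN}. So, for each of them, $\lambda_\xi$ is $C^1$ with log-Lipschitz derivative on $[\xi_1,1]$.
\end{remark}

\section{Appendix: expansion of a return map}\label{app}

Here we prove Proposition \ref{exp}. For an interval $U=[u_1,u_2]$ let
\[
w_U(x)=\frac1{x-u_1}+\frac1{u_2-x}\ge\frac4{|U|}
\]
be its hyperbolic metric. Put $I=[p,z_1]$, $J=[z_4,p]$ and $w=w_I$. Then $w>9.5$.

\subsection{The two branches}

On the right branch,
\[
|T'(y)|=\kappa(y)\,(T(y)-b),\qquad\kappa(y)=19\Big(\frac{10}3-\frac1y\Big).
\]
As noted in Section \ref{large}, $\log|T'|$ is concave there, so the Schwarzian derivative is negative. A monotone map with negative Schwarzian derivative expands cross-ratios \cite[Chapter IV]{MS}. In infinitesimal form,
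\begin{equation}\label{schw}
|T'|\cdot w_{T(U)}\circ T\ge w_U\qquad\text{for every interval }U\subset[z_0,1].
\end{equation}

On the left branch put $t=(x-s)^{1/3}\in[-0.5,0.56]$. Then
\begin{gather*}
e^xT'=\frac1{3t^2}-a-t,\qquad e^xT''=-\frac2{9t^5}-\frac2{3t^2}+a+t,\\
e^xT'''=\frac{10}{27t^8}+\frac2{3t^5}+\frac1{t^2}-a-t .
\end{gather*}
So $T$ is convex on $[0,s]$, where $T'\ge T'(0)>1$. On $(s,z_0]$, $T$ is concave and $T'$ is convex.

We need the following values, where $Q=w/|T'|$ on $I$:
\begin{gather*}
T'(z_2)>1.45,\qquad T'(z_3)>1.87,\qquad T'(0.165)>1.69,\\
T(0.41)=0.304\ldots>z_0,\qquad T(0.505)=0.059\ldots<z_3,\\
Q(0.41)<13,\qquad Q(0.505)<14,\qquad Q(0.55)<34,\\
T^3(0.55)<0.157,\qquad T^3(0.67)=0.1249\ldots<s,\\
w(0.55)<10.7,\qquad w(0.67)<10.7,\qquad\kappa(0.55)>28.7 .
\end{gather*}
In particular $(T^2)'>2.7$ on $[z_2,z_3]$. Both $w$ and $Q$ are log-convex, so on any interval they are bounded by their values at the endpoints.

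\begin{lemma}\label{Gam}
The function $\Gamma=|T'|\cdot w\circ T$ satisfies $\Gamma>14.8$ on $J$, wherever it is defined. On $(s,0.157]$ it satisfies $(x-z_4)\,\Gamma(x)>0.399$.
\end{lemma}

\begin{proof}
On $(z_0,p)$, \eqref{schw} gives $\Gamma\ge w_{[z_0,p]}>40$. On $(z_4,0.165]$ we have $T'>1.69$, so $\Gamma>16$. On $[0.165,z_0)$, the convexity of $T'$ gives $z_1-T(x)\le T'(x)(z_0-x)/2$. So there $\Gamma\ge2/(z_0-x)>14.8$.

For $x\in(s,0.157]$ we have $0<t<0.32$ and
\[
(x-z_4)\,T'(x)=e^{-x}\,\big(1-3t^2(a+t)\big)\Big(\frac t3+\frac{s-z_4}{3t^2}\Big).
\]
The last factor is at least $((s-z_4)/4)^{1/3}>0.0548$, by the inequality of arithmetic and geometric means. For $t\le0.2$ the product is thus at least $0.875\cdot0.915\cdot0.0548>0.042$. For $t\ge0.2$ it is at least $0.854\cdot0.746\cdot0.0666>0.042$. Multiplying by $w>9.5$ finishes the proof.
\end{proof}

\subsection{The return map}

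The map $T$ sends $I$ onto $[z_2,p]$, and
\[
[z_2,z_3]\longrightarrow[z_3,z_4]\longrightarrow J\longrightarrow I .
\]
For $y\in I$ let $j\in\{0,1,2\}$ be the least integer with $T^{j+1}(y)\in J$, and put $F(y)=T^{j+2}(y)$.

\begin{lemma}\label{ret}
If $y$ and $F(y)$ are interior points of $I$ and $F'(y)$ is finite, then $|F'(y)|\,w(F(y))>w(y)$. The ratio of the two sides is bounded away from $1$ when $y$ stays in a compact subset of the interior of $I$.
\end{lemma}

\begin{proof}
Put $x=T(y)$. Then $|F'(y)|\,w(F(y))=|T'(y)|\,V$, where $V=(T^j)'(x)\,\Gamma(T^jx)$. We must compare $V$ with $Q(y)$. By \eqref{schw} with $U=I$, we always have $Q(y)\le w_{[z_2,p]}(x)$.

\emph{Case 1: $y\le0.41$.} Here $x\in(z_0,p)$ and $j=0$, so $V\ge w_{[z_0,p]}(x)>w_{[z_2,p]}(x)$. The ratio is bounded away from $1$ unless $y\to p$.

\emph{Case 2: $0.41\le y\le0.505$.} Here $V>14.8$ and $Q(y)<14$.

\emph{Case 3: $0.505\le y\le0.55$.} Here $j=2$, so $V>2.7\cdot14.8>39$, while $Q(y)<34$.

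\emph{Case 4: $y\ge0.55$ and $T^2(x)>s$.} Then $y<0.67$ and $T^2(x)<0.157$. Since $T^2$ is convex on $[z_2,z_3]$, we have $(T^2)'(x)\ge(T^2(x)-z_4)/(x-z_2)$. By Lemma \ref{Gam}, $V>0.399/(x-z_2)>0.399/(x-b)$. Hence $|T'(y)|\,V>0.399\,\kappa(y)>11.4$, while $w(y)<10.7$.

\emph{Case 5: $y\ge0.55$ and $T^2(x)<s$.} Then $T^3$ is convex on $[z_2,x]$, with $T^3(z_2)=p$ and $(T^3)'>2.7$. Therefore
\[
V=\frac{(T^3)'(x)}{T^3(x)-p}+\frac{(T^3)'(x)}{z_1-T^3(x)}\ge\frac1{x-z_2}+6,
\]
while $w_{[z_2,p]}(x)\le\frac1{x-z_2}+3.1$. The ratio is bounded away from $1$ unless $y\to z_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exp}]
If the orbit reaches $p$, the claim follows from $|\Lambda|>1$. Assume that it does not. We have $T([0,1])\subset[0,z_1]$ and $T([0,z_4])\subset[0,p]$, and $T(x)>x$ on $[0,z_4]$. So the orbit reaches a point $y\in I$, and all the points $F^n(y)$ are interior to $I$.

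The map $F$ sends points near $z_1$ to points near $p$, and $p$ is a repelling fixed point of $F$. Hence the points $F^n(y)$ visit a fixed compact subset of the interior of $I$ infinitely often. By Lemma \ref{ret}, $|(F^n)'(y)|\,w(F^n(y))\to\infty$. Since $w$ is bounded on that compact set, $|(F^n)'(y)|$ is unbounded.
\end{proof}

\end{document}
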